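# Individualization-refinement trees: every dimension, optimal order, and the smallest-cell rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anders, Brachter and Schweitzer characterized the search trees of individualization-refinement algorithms that use colour refinement. Their realizing graphs can have factorial size. We extend the characterization to $k$-dimensional Weisfeiler–Leman refinement for every $k$, with a prescribed automorphism group and graphs of polynomial size. For uncoloured trees and colour refinement we obtain linear size, which is optimal. We also determine exactly which trees arise when the algorithm always branches on a smallest non-singleton cell. This refutes a claim made in their paper.

## 1. Results

Graphs are finite, simple and vertex-coloured. Fix $k\ge1$. For a sequence $\nu$ of vertices of $G$, let $(G,\nu)$ be $G$ with the $i$-th entry of $\nu$ given an $i$-th special mark. The $k$-dimensional Weisfeiler–Leman algorithm ($k$-WL), run on $(G,\nu)$, produces a partition $\Pi(\nu)$ of the vertices into *cells*. Write $\nu\equiv\nu'$ if $k$-WL does not distinguish $(G,\nu)$ from $(G,\nu')$.

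A *selector* chooses a non-singleton cell of $\Pi(\nu)$ whenever $\Pi(\nu)$ is not discrete. As in [1, 10], it must be *invariant*: at equivalent sequences it chooses cells of the same $k$-WL colour. The *$k$-IR-tree* has the empty sequence as its root. The children of $\nu$ are the sequences $\nu x$ with $x$ in the chosen cell. For $k=1$ this is the setting of [1], with $\equiv$ given by quotient graphs.

Throughout, $T$ is a rooted tree with $N>1$ nodes, height $h$, and maximum number of children $\Delta$. Call $T$ *admissible* if no node has exactly one child, and no node has exactly two children of which exactly one is a leaf.

### Previous work

Anders, Brachter and Schweitzer [1] proved that $T$ is a 1-IR-tree if and only if it is admissible. They also characterized the possible colourings of $T$ by $\equiv$-classes. Their selector depends on $T$. Their graph has at least $\Delta!$ vertices, since it uses $(s-1)!$ gadgets for each member of a set of $s$ siblings.

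In Section 5 of the arXiv version they ask for bounds on the order of realizing graphs and suggest studying specific selectors. They also assert, without proof, that their conditions remain sufficient for the smallest-cell selector.

I know of no later improvement of these results. The papers [2, 8] use IR-trees for other purposes. For $k$-WL refinement, Neuen and Schweitzer [10] proved exponential lower bounds on the size of the tree, but no characterization.

### New results

Let $\pi$ colour the nodes of $T$, and let $\Gamma\le\operatorname{Aut}(T,\pi)$. A graph $G$ with a selector *realizes* $(T,\pi,\Gamma)$ if some isomorphism from its $k$-IR-tree to $T$ carries the $\equiv$-classes to the colour classes and the action of $\operatorname{Aut}(G)$ to that of $\Gamma$.

**Theorem 1 (every dimension and every group).** For every $k\ge1$, the triple $(T,\pi,\Gamma)$ is realizable if and only if the following hold.

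- **(C1)** $T$ is admissible.
- **(C2)** Nodes of equal colour have equal depth, equally many children, and parents of equal colour.
- **(C3)** If $\{x,w\}$ and $\{x',w'\}$ are the sets of children of two nodes and $\pi(x)=\pi(x')$, then $\pi(w)=\pi(w')$.
- **(C4)** $\Gamma$ acts regularly on each colour class of leaves.

In that case $2^{O(k)}N^2\Delta^2\log N$ vertices and edges suffice.

Giving all nodes different colours shows that, for every $k$, the $k$-IR-trees are exactly the admissible trees.

The *profile* of an inner node is $(i,d,j)$, where $i$ is its depth, $d$ its number of children, and $j$ its number of leaf children. Let $w(T)$ be the sum of $d$ over the distinct profiles occurring in $T$. Then $w(T)\le\min(N,h\Delta^3)$.

**Theorem 2 (optimal order).** Every admissible tree $T$ is the 1-IR-tree of a graph with $O(w(T))$ vertices and edges.

Any realizing graph has at least $\Delta$ vertices. It also has at least $h+1$, because the number of cells increases along a branch. So the worst-case order needed for an $N$-node tree is $\Theta(N)$. For bounded $\Delta$, the minimum order is $\Theta(h)$ for *every* admissible tree.

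In Theorems 1 and 2 the selector is part of the construction, as in [1]. We next restrict it. A *smallest-cell selector* always chooses a non-singleton cell of minimum size. It is *history-free* on $G$ if it chooses the same cell at any two nodes with the same unordered partition. The classical *first smallest* rule [9, §3.2] breaks ties by an order of the cells that extends the order of the input colours.

Let $\delta(v)$ be the number of children of an inner node $v$, and put $\delta(v)=\infty$ for a leaf. For an inner node $u$ and $\delta(u)\le d\le\infty$, define $F_d(u)$ as follows: walk down from $u$ in all possible ways, and collect on each walk the first node $v\neq u$ with $\delta(v)\ge d$.

**Theorem 3 (smallest cells).** Let $k\ge1$, and suppose that no node of $T$ has exactly one child.

- **(a)** $T$ is a $k$-IR-tree for a smallest-cell selector if and only if $\delta$ is constant on every set $F_d(u)$.
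- **(b)** $T$ is a $k$-IR-tree for a history-free smallest-cell selector if and only if, for every set $F_d(u)$, the subtrees rooted at its members are isomorphic. Every such tree is realized by the first smallest rule.

For fixed $k$, graphs of size polynomial in $N$ suffice in both parts.

For example, let the root have three children: two leaves, and one node with three leaf children. This seven-node tree is admissible but violates (a). Hence the assertion about smallest cells in [1] is false, however ties are broken.

The idea of concealing information behind an asymmetric gadget comes from [1]. We also use the parity gadgets of Cai, Fürer and Immerman [3], their use as conjunctions following Grohe [4], and the multipede idea of Gurevich and Shelah [5]. All gadget properties that we need are proved below.

## 2. Standard facts

The algorithm $k$-WL has the same distinguishing power as $C^{k+1}$, first-order logic with counting quantifiers and $k+1$ variables [3, 7]. The *type* of a vertex of $(G,\nu)$ is the set of $C^{k+1}$-formulas it satisfies. Cells are the classes of vertices of equal type. A vertex is a *singleton* if it is alone in its cell.

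**(F1)** Vertices of equal type, in the same or different marked graphs, lie in cells of equal size and have equally many neighbours of each type. In particular, equivalent marked graphs with discrete partitions are isomorphic.

**(F2)** Every cell is defined by a formula. Consequently, if every entry of $\nu$ is a singleton of $\Pi(\nu')$, then $\Pi(\nu')$ refines $\Pi(\nu)$.

**(F3)** A *back-and-forth system* between two marked graphs is a nonempty family $\mathcal W$ of partial isomorphisms, each with at most $k+1$ pairs, such that:

- $\mathcal W$ is closed under restriction;
- for each $p\in\mathcal W$ with $|p|\le k$, there is a bijection $\beta$ between the vertex sets with $p\cup\{v\mapsto\beta(v)\}\in\mathcal W$ for all $v$.

A partial map is *winning* if it belongs to such a system. By Hella's theorem [6], a map with at most $k+1$ pairs is winning if and only if it preserves all $C^{k+1}$-formulas.

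A partition is *equitable* if it refines the colours and marks, and any two vertices in the same part have equally many neighbours in each part. For $k=1$, $\Pi(\nu)$ is the coarsest equitable partition.

It suffices to define a selector, and check its invariance, on the nodes of one IR-tree. It then extends to other inputs by choosing the same WL colour on equivalent inputs and using a default rule elsewhere.

## 3. Hidden pointers

**Lemma 4.** There is a graph $P$ with $2^{O(k)}$ vertices and no nontrivial automorphism, having a colour class $\{s_0,s_1\}$ that is a cell, such that $(P,s_0)$ has a discrete partition.

*Proof.* Take an affine plane of odd prime order $q$ with $k<q=O(k)$. Each point $u$ gives a colour class $\{(u,0),(u,1)\}$. Each line $\Lambda$ gives a colour class consisting of the pairs $(\Lambda,\alpha)$, where $\alpha:\Lambda\to\mathbb F_2$ has sum zero. Join $(\Lambda,\alpha)$ to $(u,\alpha(u))$ for each $u\in\Lambda$.

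An automorphism acts by adding a function $\xi$ from the points to $\mathbb F_2$ that has sum zero on every line. Summing over a parallel class shows that the total sum of $\xi$ is zero. Summing over the $q+1$ lines through $u$ then gives $q\,\xi(u)=0$. Hence $\xi=0$, and the graph is rigid.

Next consider the maps with at most $k+1$ pairs that act by adding a partial function $\xi$. Here $\xi$ is defined on the union of the points and lines represented in the domain of the map, and has sum zero on each represented line. These maps are partial isomorphisms, and the family is closed under restriction.

If such a map has at most $k$ pairs, then any unrepresented line contains at most $k<q$ points where $\xi$ is defined. So $\xi$ extends to that line with sum zero. It also extends to any further point. Choose one extension for each colour class, and translate that class by it. This gives the bijection required in (F3). Thus $(u,0)$ and $(u,1)$ have the same type, and the partition is not discrete.

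Now split the point classes into two colours each, one class at a time. At the end the partition is discrete. Let $P$ be the last graph in this sequence whose partition is not discrete, and let $\{s_0,s_1\}$ be the next class to be split. That class is a cell of $P$, since otherwise splitting it would not change the partition, by (F2). ∎

A *host* is a graph $H$ in which the vertices of certain colour classes are called *pointers*. Each pointer $a$ is assigned two distinct non-pointer vertices, its *head* and *tail*. These are its *ends*.

Form a graph $\widehat H$ by adding a copy $P_a$ of $P$ for each pointer $a$. Join $a$ to all of $P_a$, join the copy of $s_0$ to the head, and join the copy of $s_1$ to the tail. A vertex of $P_a$ receives a new colour that records its colour in $P$ and the colour of $a$.

The next two lemmas describe when refinement can see which end of a pointer is its head.

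**Lemma 5.** Suppose the ends of a pointer $a$ have different types in $(\widehat H,\nu)$.

1. If a pointer $a'$ of $(\widehat H,\nu')$ has the same type as $a$, then their heads have the same type.
2. The vertices of $P_a$ have pairwise different types.

*Proof.* Colour $P_a$ and $P_{a'}$ by the types that their vertices have in the two ambient marked graphs. We claim that these coloured copies are equivalent, and that equally coloured vertices have equal types within the copies.

For $k=1$, (F1) shows that this colouring is equitable on the disjoint union of the copies. Applied to $a$ and $a'$, it also shows that each colour occurs equally often in both copies. This gives the claim.

For $k\ge2$, lying in the same copy of $P$ is expressible with three variables, as having a common pointer neighbour. Hence the ambient winning maps from $P_a$ into $P_{a'}$ form a back-and-forth system between the copies. To extend the empty map, use the bijection belonging to $a\mapsto a'$. This again gives the claim.

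The copies of $s_0$ and $s_1$ in $P_a$ have different types, because their unique non-pointer neighbours in $H$ do. Let $s_i$ be the vertex of $P_{a'}$ with the type of $s_0\in P_a$. By the claim, $(P,s_0)$ and $(P,s_i)$ are equivalent. They are therefore isomorphic, and rigidity gives $i=0$. Part 1 now follows from (F1).

For part 2, take $a'=a$ and $\nu'=\nu$. Two vertices of $P_a$ of equal ambient type have equal types in $(P,s_0)$, so they coincide. ∎

A *symmetry* of a host is an automorphism $f$ of the graph $H$ that maps the ends of each pointer $a$ onto the ends of $f(a)$. It *respects* $a$ if it maps the head of $a$ to the head of $f(a)$. A symmetry that respects all pointers extends to an automorphism of $\widehat H$.

**Lemma 6.** Let $\nu$ be a sequence in $H$, and let $U$ be a set of pointers. Suppose that for every pointer $a\notin U$ there is a symmetry $h_a$ that

- fixes $a$ and the entries of $\nu$;
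- exchanges the ends of $a$;
- maps $U$ onto itself and respects every pointer in $U$.

Let $f$ be any symmetry that respects every pointer in $U$. Then each $v\in V(H)$ has the same type in $(\widehat H,\nu)$ as $f(v)$ has in $(\widehat H,f(\nu))$.

*Proof.* Let $\mathcal F$ be the set of symmetries $g$ that respect every pointer in $U$ and satisfy $g(\nu)=f(\nu)$. If $g\in\mathcal F$ and $a\notin U$, then $gh_a\in\mathcal F$.

Let $\varepsilon(g,a)$ be the partial map $s_0\mapsto s_0$ if $g$ respects $a$, and $s_0\mapsto s_1$ otherwise. Both maps are winning on $P$.

For $g\in\mathcal F$, call a partial map $p$ with $|p|\le k+1$ *$g$-good* if it agrees with $g$ on host vertices, sends vertices of each $P_a$ into $P_{g(a)}$, and induces partial maps $p_a$ on $P$ such that:

- if $a\in U$, then $p_a$ is a restriction of the identity;
- if $a\notin U$ and $|p_a|\le k$, then $p_a\cup\varepsilon(g,a)$ is winning;
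- if $a\notin U$ and $|p_a|=k+1$, then $p_a$ is winning.

We show that the maps that are good for some $g\in\mathcal F$ form a back-and-forth system.

*Partial isomorphism.* Only adjacency between $P_a$ and an end of $a$ needs checking. If the domain of $p$ contains an end, then $|p_a|\le k$. So $p_a$ is compatible with $\varepsilon(g,a)$, and this adjacency is preserved.

*Restriction.* Restrictions of a $g$-good map are $g$-good, except possibly when $|p_a|=k+1$ for some $a\notin U$. In that case the whole domain lies in $P_a$. A proper restriction of $p_a$ is winning and has at most $k$ pairs. It therefore has a winning extension by $s_0\mapsto s_0$ or by $s_0\mapsto s_1$. So the corresponding restriction of $p$ is $g$-good or $gh_a$-good.

*Extension.* Let $p$ be $g$-good with $|p|\le k$. Use $g$ on the host, and the natural bijection $P_a\to P_{g(a)}$ for $a\in U$. For $a\notin U$, use the bijection belonging to the winning map $p_a\cup\varepsilon(g,a)$ if $|p_a|<k$, and the one belonging to $p_a$ if $|p_a|=k$. Every resulting one-point extension is $g$-good.

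Finally, the map $v\mapsto f(v)$ is $f$-good. ∎

## 4. Graphs that reveal a table row by row

A *table* consists of a coloured set $X$, a partition of $X$ into *blocks*, and a function $\lambda:X\times X\to\{0,1\}^m$ with $m\ge1$. Blocks are monochromatic and have size between $2$ and $\Delta$. Blocks of the same colour have the same size. A *relabelling* is a permutation of $X$ that preserves colours and the block partition.

A set $S\subseteq X$ is *tame* if every block $B$ satisfies:

- **(T1)** $B\cap S=\emptyset$, or $B\subseteq S$, or $|B\cap S|=1$ and $|B|\ge3$;
- **(T2)** for every $s\in S$, the row $\lambda(s,\cdot)$ is constant on $B\setminus S$.

**Proposition 7.** For every table there is a graph $G$ with $2^{O(k)}m|X|^2\Delta^2$ vertices and edges, containing the coloured set $X$ as a union of colour classes, with the following properties. Here $\nu$ and $\nu'$ are sequences in $X$.

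- **(a)** Suppose $x,y\in X$ have the same respective types in $(G,\nu)$ as $x',y'$ have in $(G,\nu')$. If $x$ is a singleton, then $\lambda(x,y)=\lambda(x',y')$.
- **(b)** Let $S$ be tame and contain the entries of $\nu$. Let $f$ be a relabelling with $\lambda(fs,fy)=\lambda(s,y)$ for all $s\in S$ and $y\in X$. Then each $y\in X$ has the same type in $(G,\nu)$ as $f(y)$ has in $(G,f(\nu))$.
- **(c)** Let $S$ be tame, contain the entries of $\nu$, and consist of singletons of $\Pi(\nu)$. Then every non-singleton cell of $\Pi(\nu)$ is at least as large as some non-singleton cell inside $X$. In particular, taking $S=X$, if $\Pi(\nu)$ is discrete on $X$ then it is discrete.
- **(d)** Every relabelling that preserves $\lambda$ extends to an automorphism of $G$.

*Proof.* We construct a host $H$ and put $G=\widehat H$.

To *link* $v$ to $u$ in a given role means to join them by a path of length two. The middle vertex receives a new colour recording the role and the colour of $v$. Below, linked vertices always have different colours, and each vertex has at most one outgoing link in each role.

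Start with $X$ and make each block a clique. For distinct $x,w$ in one block, add a pointer $a_{xw}$ adjacent to both, with head $x$ and tail $w$. Write $a^0_{xw}=a_{xw}$ and $a^1_{xw}=a_{wx}$.

A *test at $x$* is a tuple $\tau=(x,w_1,\dots,w_e)$ of distinct elements of a block $B$, where $e=\min(2,|B|-1)$. For each test add:

- two vertices $r_{\tau,0}$ and $r_{\tau,1}$;
- for each $\alpha\in\mathbb F_2^e$, a vertex $z_{\tau,\alpha}$, linked to $a^{\alpha_j}_{xw_j}$ in role "input $j$" for $j\le e$, and to $r_{\tau,\sum_j\alpha_j}$ in role "output";
- for each $y\in X$ and $i\le m$, a pointer $\ell_{\tau,y,i}$, linked to $y$ in role "column". Its ends are $r_{\tau,0}$ and $r_{\tau,1}$, and its head is $r_{\tau,\lambda_i(x,y)}$.

Link each of these vertices to the $j$-th entry of $\tau$ in role "entry $j$", for all $j$. Use one new colour for all $a$-vertices, one for all $r$-vertices, one for all $z$-vertices, and one for the $\ell$-vertices with each index $i$.

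There are at most $|X|\Delta^2$ tests, which gives the size bound.

A relabelling $f$ acts on subscripts and thereby gives a symmetry. It respects all $a$-pointers. For a test $\tau$ at $x$, it respects $\ell_{\tau,y,i}$ exactly when $\lambda_i(fx,fy)=\lambda_i(x,y)$. This proves (d).

**Proof of (a).** By (F1), $x'$ is also a singleton. Let $\tau$ and $\tau'$ be tests at $x$ and $x'$. We first show:

$$\text{if } r_{\tau,b}\text{ in }(G,\nu)\text{ and } r_{\tau',b'}\text{ in }(G,\nu')\text{ have the same type, then } b=b'.\tag{1}$$

Choose $z_{\tau,\alpha}$ with output $r_{\tau,b}$. By (F1), some $z_{\tau',\alpha'}$ of the same type has output $r_{\tau',b'}$. Their $j$-th inputs have the same type. The ends of $a^{\alpha_j}_{xw_j}$ have different types, since $x$ is a singleton. By Lemma 5, the heads of the two inputs have the same type. The first head is $x$ exactly when $\alpha_j=0$, and the second is $x'$ exactly when $\alpha'_j=0$. Hence $\alpha=\alpha'$, proving (1).

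Applying (1) with $\nu'=\nu$ and $\tau'=\tau$ shows that $r_{\tau,0}$ and $r_{\tau,1}$ have different types.

Now fix a test $\tau$ at $x$ and an index $i$. By (F1), some $\ell_{\tau',y',i}$ has the type of $\ell_{\tau,y,i}$. The first entry of $\tau'$ has the type of $x$, so it is $x'$. By Lemma 5 the heads of these two pointers have the same type, and (1) gives $\lambda_i(x,y)=\lambda_i(x',y')$.

**Proof of (b).** Let $U$ consist of the pointers $a_{xw}$ with $x\in S$ or $w\in S$, and the $\ell$-pointers of tests at elements of $S$. Then $f$ respects every pointer in $U$. It remains to check the hypothesis of Lemma 6.

For distinct $x,w\notin S$ in one block, define a symmetry $\varphi_{xw}$ as follows. It exchanges $a_{xw}$ and $a_{wx}$. In each test using this pair as its $j$-th input, it flips $\alpha_j$ and exchanges the two $r$-vertices. Middle vertices move with their links, and everything else is fixed. Only tests at $x$ or $w$ are affected. So $\varphi_{xw}$ fixes $X$ pointwise, and it fixes and respects every pointer in $U$.

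Consider an $\ell$-pointer outside $U$, belonging to a test $(x,w_1,\dots,w_e)$. Then $x\notin S$, and (T1) gives some $w_j\notin S$. The symmetry $\varphi_{xw_j}$ fixes this pointer and exchanges its ends.

Consider next $a_{xw}\notin U$. The transposition $(x\,w)$ is a relabelling that fixes $S$ pointwise. It maps $U$ onto itself and, by (T2), respects every pointer in $U$. Its composition with $\varphi_{xw}$ fixes $a_{xw}$ and exchanges its ends. So Lemma 6 applies.

**Proof of (c).** Call a vertex *big* if its cell is at least as large as some non-singleton cell in $X$. We show that every vertex is big or a singleton.

If $v$ has exactly one neighbour in the cell of $u$, then counting edges shows that the cell of $v$ is at least as large as that of $u$. In particular, a vertex linked to a big vertex is big. The cell of the middle vertex of a link has the same size as the cell of its starting vertex.

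For $a_{xw}$ there are three cases.

- If $x$ and $w$ are singletons, then its cell is contained in $\{a_{xw},a_{wx}\}$. By Lemma 5 it is a singleton.
- If $x$ and $w$ lie in different cells and one of them is big, then $a_{xw}$ is big.
- If $x$ and $w$ lie in one cell $Z$, then $x,w\notin S$. Lemma 6, applied to $\varphi_{xw}$, puts $a_{xw}$ and $a_{wx}$ in one cell $Z'$. Each vertex of $Z'$ has two neighbours in $Z$, and each vertex of $Z$ has at least two in $Z'$. Thus $|Z'|\ge|Z|$, and $a_{xw}$ is big.

If some entry of a test $\tau$ is big, then all vertices with subscript $\tau$ are big. Otherwise its entries and all its input vertices are singletons. These determine each $z_{\tau,\alpha}$, so the $z$-vertices of $\tau$ and their outputs are singletons. The pointer $\ell_{\tau,y,i}$ is then big or a singleton according as $y$ is.

Finally, if a pointer $a$ is big, so is every vertex of $P_a$. If $a$ is a singleton, the cases above show that its ends are singletons. Then $P_a$ is a union of cells, and these are singletons by Lemma 5. ∎

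From now on we allow arbitrary labels as values of $\lambda$ and encode them in binary. For a node $t$ of $T$, write $C_t$ for its set of children, and $\nu_t$ for the path from the root to $t$ with the root omitted.

## 5. Proof of Theorem 1

**Necessity.** Chosen cells have at least two vertices. If the cell chosen at $\nu$ is $\{x,w\}$, then $\Pi(\nu x)=\Pi(\nu w)$ by (F2). This gives (C1).

Equivalent sequences have equal length and equivalent prefixes. They are both leaves, or their chosen cells have equal size. This gives (C2).

For (C3), suppose $\nu x\equiv\nu'x'$, where the chosen cells are $\{x,w\}$ and $\{x',w'\}$. By invariance, one formula defines both cells. So one formula defines $w$ in $(G,\nu x)$ and $w'$ in $(G,\nu'x')$. Substituting this formula for the last mark gives $\nu w\equiv\nu'w'$.

Automorphisms act on the tree and preserve each $\equiv$-class. By (F1), they act transitively on each class of leaves. An automorphism fixing a leaf fixes every cell of a discrete partition, so it is trivial. This gives (C4).

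**Sufficiency.** Let $X$ be the set of non-root nodes. The blocks are the sets $C_u$ for inner nodes $u$, and the elements of $C_u$ have colour $\pi(u)$. Put

$$\lambda(x,y)=\begin{cases}(\pi(x),1)&\text{if $x$ is inner and }y\in C_x,\\ (\pi(x),0)&\text{if $x$ is inner and }y\notin C_x,\\ \text{the $\Gamma$-orbit of }(x,y)&\text{if $x$ is a leaf.}\end{cases}$$

This is a table by (C1) and (C2), with $m=O(\log N)$. Let $G$ be the graph from Proposition 7.

If $t$ is a leaf, its stabilizer in $\Gamma$ is trivial, so $\lambda(t,\cdot)$ is injective. By Proposition 7(a) and (c), $\Pi(\nu_t)$ is discrete.

If $t$ is inner, let $S_t$ consist of the entries of $\nu_t$, together with the sibling of each entry that lies in a block of size two. By (C1), all members of $S_t$ are inner. Their rows are constant on blocks, so $S_t$ is tame.

The block $C_t$ is a union of cells of $\Pi(\nu_t)$. For the root it is a colour class, and otherwise this follows from Proposition 7(a). Applying Proposition 7(b) to transpositions inside $C_t$ shows that it is a single cell. Select this cell. Then $t\mapsto\nu_t$ identifies $T$ with the resulting search tree.

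If $\nu_t\equiv\nu_{t'}$ for non-root nodes $t,t'$, then $\lambda(t,t)=\lambda(t',t')$ by Proposition 7(a). Hence $\pi(t)=\pi(t')$.

Conversely, let $\pi(t)=\pi(t')$. If these nodes are leaves, then (C4) and Proposition 7(d) give $\nu_t\equiv\nu_{t'}$. Suppose they are inner. By (C2) and (C3) there is a bijection

$$f:S_t\cup\{\text{root}\}\to S_{t'}\cup\{\text{root}\}$$

that preserves $\pi$ and the parent relation and sends $\nu_t$ to $\nu_{t'}$. For each $s$ in its domain, the blocks $C_s$ and $C_{f(s)}$ have the same colour. So $f|_{S_t}$ extends to a relabelling that sends each such $C_s$ onto $C_{f(s)}$.

This relabelling satisfies the hypothesis of Proposition 7(b). Thus $\nu_t\equiv\nu_{t'}$, and the cells $C_t$ and $C_{t'}$ have the same type. The selector is therefore invariant, and the $\equiv$-classes are the colour classes.

By Proposition 7(d), every element of $\Gamma$ extends to an automorphism of $G$. Both $\Gamma$ and $\operatorname{Aut}(G)$ act regularly on each class of leaves, so there are no other automorphisms. ∎

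**Remark.** The coloured characterization in [1] prescribes no group. It requires that the colour classes of leaves be orbits of $\operatorname{Aut}(T,\pi)$ of a common size $g$. This is equivalent to the existence of a group satisfying (C4). Indeed, working down from the root, number each orbit $\Omega$ of nodes by $\mathbb Z/|\Omega|$ so that the parent maps are reduction maps. Adding $1$ then generates a suitable cyclic group of order $g$. So Theorem 1 contains that characterization and extends it to every $k$.

## 6. Proof of Theorem 2

In this section $k=1$.

**Lemma 8.** Let $d\ge2$ and $0\le j\le d$, with $(d,j)\ne(2,1)$. There is a graph $K$ with $O(d)$ vertices and edges that has a colour class $M$ of two adjacent vertices and a colour class $C=I\sqcup L$, with $|C|=d$ and $|L|=j$, such that:

1. $C$ and $M$ are cells of $K$.
2. For each $x\in I$, $M$ is a cell of $(K,x)$.
3. The marked graphs $(K,x)$ with $x\in I$ are pairwise inequivalent.
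4. For each $x\in L\cup M$, the partition of $(K,x)$ is discrete.

*Proof.* We use three tools. All added colour classes receive new colours.

*A fixed graph $Q$.* Apply Proposition 7 to two differently coloured blocks $Y=\{y_0,y_1,y_2\}$ and $M=\{m_0,m_1\}$. Make the rows of $y_0,m_0,m_1$ injective. Make the rows of $y_1$ and $y_2$ constant, with different values. The sets $\emptyset$, $\{y_1\}$ and $\{y_2\}$ are tame. So the resulting graph $Q$ has these properties:

- $Y$ and $M$ are cells of $Q$.
- For $i=1,2$, the sets $Y\setminus\{y_i\}$ and $M$ are cells of $(Q,y_i)$.
- $(Q,y_1)$ and $(Q,y_2)$ are inequivalent.
- Marking $y_0$, $m_0$ or $m_1$ gives a discrete partition.

*Coupling.* Let $Z\subseteq C$, and let $z\mapsto z'$ be a bijection from $Z$ to another colour class $Z'$ of size two or three. To *couple* $Z$ to $Z'$, add the colour class $C\times Z'$. Join $(z,e)$ to $z$. Also join it to $z'$ if $z\in Z$, and to $e$ otherwise.

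For $z\in Z$, the vertex $z'$ is the only member of $Z'$ that shares a coupling neighbour with $z$. Conversely, $z$ is the only member of $C$ that shares more than one with $z'$. So if one of $z,z'$ is a singleton, then so is the other, and its type is determined.

An equitable partition extends over the coupling in either of these cases:

- **(α)** $Z'$ is a part, and $Z$ lies within a part.
- **(β)** $Z$ is a union of parts, and the bijection maps these to the parts in $Z'$.

To see this, classify the new vertices by the parts of their two neighbours. The number of new vertices joining $z$ to $e$ is $1$ if $z\notin Z$. If $z\in Z$, it is $|Z|$ for $e=z'$ and $0$ otherwise. In both cases this matrix has constant row sums and constant column sums on each product of two parts, which is what equitability requires.

*Tagging.* Let $W\neq M$ be a colour class and $b:W\to\{0,1\}$ a function. Attach to each $v\in W$ an adjacent pointer with ends $m_0,m_1$ and head $m_{b(v)}$, together with its copy of $P$. All these pointers have one colour.

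Any equitable partition in which $M$ is a part extends over these additions. Classify the pointers by the part of $v$, and the vertices of their copies by the part of $v$ and their cell in $P$. This is equitable because each $m_i$ has exactly one neighbour in each copy of the cell $\{s_0,s_1\}$.

Once $M$ is split, Lemma 5 shows that vertices with different values of $b$ have different types. Repeating the construction attaches tags of several bits.

*Construction of $K$.* Start with $C$ and $M$.

- If $j=1$, then $d\ge3$. Let $E$ consist of $L$ and two elements of $I$. Add $Q$, sharing the class $M$, and couple $E$ to $Y$ so that the element of $L$ corresponds to $y_0$. If $j\neq1$, put $E=\emptyset$.
- If $j\ge2$, couple two elements of $L$ to $M$.
- Put $I'=I\setminus E$. If $|I'|\ge2$, couple two elements $x_1,x_2$ of $I'$ to a new class $J=\{x_1',x_2'\}$. Add one pointer with head $x_1'$ and tail $x_2'$, together with its copy of $P$.
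- Let $\sigma$ be a permutation of $C$ that is a single cycle on $I'$, is a single cycle on $L$, and fixes $E$ pointwise. Join each $z\in C$ to $\sigma(z)$ by a path of length three, which is a triangle if $\sigma(z)=z$. Use one colour for the first inner vertices of these paths and another for the second.
- Tag one representative of each of the at most four cycles of $\sigma$ with its own nonzero code, and the other vertices of $C$ with zero. Tag each coupling vertex $(z,e)$ with a code for $e$.

There are boundedly many couplings and tag bits, so $K$ has $O(d)$ vertices and edges. An equitable partition extends over the paths whenever $\sigma$ permutes its parts in $C$. If one vertex of a cycle of $\sigma$ is a singleton, then all vertices of that cycle are.

*Properties 1 and 2.* We exhibit equitable partitions in which $M$ is a part. Absent or empty classes are ignored.

- With no mark, keep $C$ and $J$ whole and use the cells of $Q$. All couplings satisfy (α).
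- For $x\in I'$, make the vertices of $I'$ and $J$ singletons, keep $C\setminus I'$ whole, and use the cells of $Q$. The coupling to $J$ satisfies (β), and the others satisfy (α).
- For $x\in E\cap I$, use the parts $\{x\}$, $E\setminus\{x\}$, $I'$ and $J$, and the cells of $(Q,x')$. The coupling to $Y$ satisfies (β), and the coupling to $J$ satisfies (α).

On the copy of $P$ attached to $J$, use the cells of $P$ if $J$ is whole, and singletons otherwise. In each case $\sigma$ permutes the parts in $C$. So the partition extends over all couplings, paths and tags. This proves properties 1 and 2.

*Property 3.* If $j=1$, the class $Y$ remains a cell for $x\in I'$ but splits for $x\in E\cap I$. The two elements of $E\cap I$ are inequivalent, since an equivalence between them would give one between $(Q,y_1)$ and $(Q,y_2)$.

It remains to consider equivalent $(K,x)$ and $(K,y)$ with $x,y\in I'$ and $|I'|\ge2$. In both, all vertices of $I'$ and $J$ are singletons. The pointer with ends in $J$ is the only vertex of its colour, so it has the same type in both. By Lemma 5 so does $x_1'$. Hence so do $x_1$ and every $\sigma^i(x_1)$. One of these vertices is $x$, which is marked in $(K,x)$. It is therefore marked in $(K,y)$, so $x=y$.

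*Property 4.* Marking a vertex of $L$ splits $M$. For $j=1$ this happens through $Q$. For $j\ge2$ it happens through the cycle on $L$ and the coupling to $M$.

Once $M$ is split, the partition on $Q$ is discrete. The tags make the cycle representatives singletons, and hence all of $C$, $J$ and the path vertices. Each coupling vertex is determined by its neighbour in $C$ and its tag. The remaining pointers are now singletons with singleton ends. By Lemma 5, their copies of $P$ are discrete too. ∎

*Proof of Theorem 2.* For each profile $(i,d,j)$ occurring in $T$, take one graph from Lemma 8, called a *module*. Admissibility excludes $(d,j)=(2,1)$. Identify the classes $M$ of all modules, and keep all their other colours distinct. The resulting graph $G$ has $O(w(T))$ vertices and edges.

Each module is induced on a union of colour classes. So equitable partitions and equivalences of $G$ restrict to each module. Conversely, equitable partitions of the modules in which $M$ is a part combine into an equitable partition of $G$.

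For each inner node $t$, identify its children with the class $C$ of the module for its profile, so that leaves correspond to $L$. A path from the root now determines a vertex sequence that uses each module at most once, because profiles include the depth.

If the path ends at an inner node $t$, all entries of the sequence lie in sets $I$, and the module for $t$ is unused. By properties 1 and 2, the class $C$ of that module is a cell. Select it.

If the path ends at a leaf, its last entry lies in a set $L$. By property 4, $M$ splits, and then the partition of every module is discrete.

The search tree is therefore $T$. Distinct inner nodes are inequivalent: at equal depth, apply property 3 at the first position where their sequences differ. So the selector is invariant. ∎

## 7. Proof of Theorem 3

### Necessity

**Lemma 9.** In the $k$-IR-tree of a smallest-cell selector, all nodes of $F_d(u)$ have the same partition.

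*Proof.* Let $v,v'\in F_d(u)$. Every non-singleton cell of $\Pi(v)$ has at least $d$ vertices. We show by induction that $\Pi(v)$ refines $\Pi(z)$ for every $z$ on the path from $u$ to $v'$. This holds for $z=u$.

Suppose it holds for some $z\neq v'$, and let $C$ be the cell chosen at $z$. Then $C$ is a union of cells of $\Pi(v)$. If $z\ne u$, then $|C|<d$. If $z=u$, then $|C|\le d$ and $C$ contains an entry of $v$, which is a singleton of $\Pi(v)$. In either case $C$ consists of singletons of $\Pi(v)$. By (F2), the assertion holds for the next node on the path.

Thus $\Pi(v)$ refines $\Pi(v')$, and equality follows by symmetry. ∎

The partition determines $\delta$, which proves necessity in (a). By (F2), $\Pi(\nu)=\Pi(\nu')$ implies $\Pi(\nu x)=\Pi(\nu'x)$. So for a history-free selector the partition determines the entire subtree. This proves necessity in (b).

### Sufficiency in (a)

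Assume that $\delta$ is constant on each $F_d(u)$. We define, for each non-root node $x$, a set $D(x)$ that will become discrete when $x$ becomes a singleton.

Let $R_d(u)$ be the set of proper descendants $v$ of $u$ such that all nodes strictly between $u$ and $v$ have $\delta<d$. It is a union of sets $C_z$, and it contains $F_d(u)$. Every other member of $R_d(u)$ has $\delta<d$ and has all its children in $R_d(u)$.

Call a proper ancestor $u$ of $x$ a *source* of $x$ if $\delta(u)\le\delta(x)$ and $x\in R_{\delta(x)}(u)$. If $x$ has no source, put $D(x)=\emptyset$. Otherwise let $u_x$ be the source closest to the root, and put

$$D(x)=R_{\delta(x)}(u_x),\qquad F(x)=F_{\delta(x)}(u_x).$$

Then $x\in F(x)$. By hypothesis, $\delta=\delta(x)$ on $F(x)$, and hence $\delta\le\delta(x)$ on $D(x)$. No proper descendant of $x$ lies in $D(x)$.

**Claim A.** If $z\in D(x)$ has a source, then $u_z$ is not a proper ancestor of $u_x$, and $D(z)\subseteq D(x)$.

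*Proof.* Suppose $u_z$ were a proper ancestor of $u_x$. Then $u_x$ and all nodes strictly between $u_z$ and $u_x$ would have $\delta<\delta(z)\le\delta(x)$. So $u_z$ would be a source of $x$, contradicting the choice of $u_x$.

Hence $u_z=u_x$, or $u_z$ lies strictly between $u_x$ and $z$, where $\delta<\delta(x)$. The inclusion now follows from $\delta(z)\le\delta(x)$. ∎

For an inner node $t$, let $S_t$ be the union of the sets $\{x\}\cup D(x)$ over the entries $x$ of $\nu_t$. It consists of inner nodes and is disjoint from $C_t$. Together with the root, it is closed under taking parents. By Claim A, $D(s)\subseteq S_t$ for every $s\in S_t$.

**Claim B.** Let $z\in S_t\cup\{\text{root}\}$, with $z\ne t$ and $C_z\not\subseteq S_t$. Then one of the following holds.

1. $z$ is a proper ancestor of $t$, with $\delta(z)>\delta(t)$ and $|C_z\cap S_t|=1$.
2. $z\in F(x)\setminus\{x\}$ for an entry $x$ of $\nu_t$, with $\delta(z)\ge\delta(t)$ and $C_z\cap S_t=\emptyset$.

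*Proof.* For each entry $x$, the set $D(x)$ is a union of sets of children, so it does not meet $C_z$. Thus $C_z\cap S_t$ consists only of the entry of $\nu_t$ in $C_z$, if there is one.

Suppose $z$ is a proper ancestor of $t$. If $\delta(z)\le\delta(t)$, let $x$ be the first node after $z$ on the path to $t$ with $\delta(x)\ge\delta(z)$. Then $z$ is a source of $x$, so $C_z\subseteq D(x)$. This is a contradiction, and case 1 holds.

Otherwise $z\in D(x)\setminus\{x\}$ for some entry $x$. Since $C_z\not\subseteq D(x)$, we have $z\in F(x)$ and $\delta(z)=\delta(x)$.

Suppose $\delta(x)<\delta(t)$. Let $x'$ be the first node after $x$ on the path to $t$ with $\delta(x')>\delta(x)$. Then $u_x$ is a source of $x'$. All nodes from $u_x$ to $z$ inclusive have $\delta\le\delta(x)<\delta(x')$, so $C_z\subseteq D(x')$. This is again a contradiction, and case 2 holds. ∎

We now define a table. For each inner node $z$, take the block $C_z$ with colour $z$. If $z$ is not the root, add $\Delta$ *dummy* blocks of the same size and colour. Rows of dummy elements are constant. For a non-root node $x$, put

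$$\lambda(x,y)=\begin{cases}(x,y)&\text{if $x$ is a leaf or }y\in D(x),\\ (x,\mathrm{child})&\text{if }y\in C_x,\\ (x,\mathrm{other})&\text{otherwise.}\end{cases}$$

Let $G$ be the graph from Proposition 7. Its size is polynomial for fixed $k$, since $|X|\le(\Delta+1)N$. For a leaf $t$, the row of $t$ is injective, so $\Pi(\nu_t)$ is discrete.

Let $t$ be inner. The set $S_t$ satisfies (T1) by Claim B and $\delta(t)\ge2$. It satisfies (T2) because $D(s)\subseteq S_t$ for all $s\in S_t$. Proposition 7(a) and (b) now describe $\Pi(\nu_t)$ on $X$.

- Every element of $S_t$ is a singleton. It is either marked or has a unique label in the row of a marked vertex.
- For $z\in S_t\cup\{\text{root}\}$, the set $C_z\setminus S_t$ is a cell if it is nonempty. It is separated from all other blocks by the row of $z$, or by its colour if $z$ is the root. Transpositions inside it preserve the rows of $S_t$. By Claim B, its size is at least $\delta(t)$.
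- Every other block is disjoint from $S_t$ and has the label $(s,\mathrm{other})$ in each row $s\in S_t$. Such blocks of one colour, and their elements, can be permuted freely. They include $\Delta$ dummy blocks, so their elements lie in a cell of size at least $2\Delta$.

Thus $C_t$ is a smallest non-singleton cell in $X$. By Proposition 7(c), it is a smallest non-singleton cell of the whole graph. Selecting it at every inner node produces $T$.

The label $\lambda(t,t)$ determines $t$. So distinct nodes are inequivalent by Proposition 7(a), and the selector is invariant. This proves (a).

### Sufficiency in (b)

The condition in (b) implies the one in (a), so we may use the same graph $G$. Order the children of each node from left to right. Order the colours of $X$, which are nodes of $T$, in post-order: descendants before ancestors, and left subtrees before right subtrees. Put all other colours last.

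Call a node $t$ *canonical* if every entry $x$ of $\nu_t$ that has a source is the leftmost member of $F(x)$. The root is canonical, and so is every ancestor of a canonical node.

Let $t$ be a canonical inner node. Every node $z$ in Claim B is a proper ancestor of $t$ or lies to the right of $t$. So $z$ follows $t$ in post-order. Hence the first smallest rule chooses $C_t$ whenever the partition is $\Pi(\nu_t)$.

We prove the following by induction on the height of the subtree $T_t$ rooted at $t$:

> If $t$ is canonical and $\Pi(\nu)=\Pi(\nu_t)$, then the first smallest rule produces below $\nu$ a tree isomorphic to $T_t$. Every node of that tree has the partition of some canonical node.

This is clear if $t$ is a leaf. Otherwise the children of $\nu$ are the sequences $\nu x$ with $x\in C_t$, and $\Pi(\nu x)=\Pi(\nu_x)$ by (F2). If $x$ has no source, then it is canonical and induction applies.

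If $x$ has a source, let $x^\circ$ be the leftmost member of $F(x)$. Lemma 9, applied to the realization from (a), gives $\Pi(\nu_x)=\Pi(\nu_{x^\circ})$. By hypothesis, $T_x\cong T_{x^\circ}$. It remains to check that $x^\circ$ is canonical.

The node $u_x$ is $t$ or an ancestor of $t$, so it is canonical. The path from $u_x$ to $x^\circ$ always takes the leftmost child. Let $y\neq u_x$ be a node on this path that has a source. By Claim A, $u_y$ also lies on this path. So $y$ is reached from $u_y$ through leftmost children, and it is the leftmost member of $F(y)$. Thus $x^\circ$ is canonical, and induction applies to it.

Taking $t$ to be the root shows that the first smallest rule realizes $T$. At every node its choice is determined by the unordered partition, so it is history-free on $G$. ∎

## 8. What remains open

The linear bound of Theorem 2 is proved only for uncoloured trees and $k=1$. For coloured trees, or for $k\ge2$, our bound is polynomial. The class of trees produced by a particular implementation of the first smallest rule lies between the two classes of Theorem 3, and may depend on how that implementation orders newly split cells. We do not treat largest-cell selectors.

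## References

1. M. Anders, J. Brachter, P. Schweitzer. A characterization of individualization-refinement trees. *ISAAC 2021*, LIPIcs 212, 24:1–24:14. arXiv:2109.07302.
2. S. Bhattacharjee, A. Panse, J. Sarma. A hierarchy of Tinhofer graphs: separations and membership testing. arXiv:2605.19702, 2026.
3. J.-Y. Cai, M. Fürer, N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12 (1992), 389–410.
4. M. Grohe. Equivalence in finite-variable logics is complete for polynomial time. *Combinatorica* 19 (1999), 507–532.
5. Y. Gurevich, S. Shelah. On finite rigid structures. *J. Symbolic Logic* 61 (1996), 549–562.
6. L. Hella. Logical hierarchies in PTIME. *Information and Computation* 129 (1996), 1–19.
7. N. Immerman, E. Lander. Describing graphs: a first-order approach to graph canonization. In *Complexity Theory Retrospective*, Springer, 1990, 59–81.
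8. S. Kiefer, D. Neuen. Bounding the Weisfeiler–Leman dimension via a depth analysis of I/R-trees. *LICS 2024*. arXiv:2402.03274.
9. B. D. McKay, A. Piperno. Practical graph isomorphism, II. *J. Symbolic Computation* 60 (2014), 94–112.
10. D. Neuen, P. Schweitzer. An exponential lower bound for individualization-refinement algorithms for graph isomorphism. *STOC 2018*, 138–150.
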